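\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ket#1{\vert #1 \rangle}
\def\bra#1{\langle #1 \vert}

\title[Grothendieck polynomials and free fermions]{Grothendieck polynomials, free fermions,\\ and division by a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iwao's theorem that the stable Grothendieck polynomial is a vacuum expectation value of free fermions.
In $n$ variables, the fermions can be labeled by polynomials in $t$, and only their remainders modulo $(t-x_1)\cdots(t-x_n)$ contribute.
The expectation value is therefore an alternating $n$-form on a free module of rank $n$, and this gives the defining ratio of determinants directly.
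Wick's theorem, Jacobi-Trudi identities and Schur functions are not used.

\smallskip
\noindent \textbf{Keywords.} Grothendieck polynomials, free fermions, boson-fermion correspondence, bialternant formula
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Grothendieck polynomials were introduced by Lascoux and Sch\"utzenberger~\cite{LS} to describe the $K$-theory of flag varieties, and Fomin and Kirillov~\cite{FK} added a parameter $\beta$ to them.
Those attached to Grassmannians are symmetric, and they deform the Schur polynomials.

Take a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell>0)$, and put $\lambda_j=0$ for $j>\ell$.
For $n\geq\ell$, we define the \textit{Grothendieck polynomial} by the bialternant formula (see \cite{IN,Iwao})
\begin{equation}\label{eq:ratio}
G_\lambda(x_1,\dots,x_n)=
\frac{\det\left(x_i^{\lambda_j+n-j}(1+\beta x_i)^{j-1}\right)_{1\leq i,j\leq n}}{\Delta},
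\qquad
\Delta=\prod_{1\leq i<j\leq n}(x_i-x_j).
\end{equation}
These polynomials are the restrictions of one series $G_\lambda(x)$ in infinitely many variables, the \textit{stable Grothendieck polynomial}.
Iwao~\cite[Theorem 3.6]{Iwao} discovered the expression
\begin{equation}\label{eq:main}
G_\lambda(x)=\bra{0}e^{H(x)}
\psi_{\lambda_1-1}e^{\Theta}\psi_{\lambda_2-2}e^{\Theta}\cdots\psi_{\lambda_\ell-\ell}e^{\Theta}\ket{-\ell},
\end{equation}
whose notation is recalled in Section~\ref{sec:fermions}.
It has since been extended to skew shapes~\cite{IwaoSkew} and to several parameters~\cite{IwaoMulti,IMS}.

The earlier proofs of \eqref{eq:main} known to us pass through a Jacobi-Trudi type identity.
Iwao evaluates auxiliary functions $G^r_\lambda(x)$ by Wick's theorem, identifies the result by means of such an identity~\cite{Kirillov,Lenart}, and then estimates the error as $r\to\infty$.
Iwao, Motegi and Scrimshaw~\cite[Theorem 4.1]{IMS} apply Wick's theorem to more general matrix elements and arrive at the Jacobi-Trudi formulas of Hwang, Jang, Kim, Song and Song, which they adopt as a definition.
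The passage from the bialternant to those formulas is a separate argument, carried out in \cite{HJKSS} with the Cauchy-Binet theorem.

The aim of this note is to prove \eqref{eq:main} straight from \eqref{eq:ratio} (Theorem~\ref{thm:main}).
We quote no theorem beyond elementary linear algebra.
We label the fermions by polynomials $f(t)$ and use two observations:
\begin{enumerate}
\item Moving $e^\Theta$ past a fermion multiplies its label by $1+\beta t$.
\item In $n$ variables, $\bra{0}e^{H}$ kills each fermion whose label is divisible by $\prod_{i=1}^n(t-x_i)$.
\end{enumerate}
The second produces a ratio of alternants (Proposition~\ref{prop:key}), and the first supplies the entries of \eqref{eq:ratio}.

The first observation, and the idea of collecting the factors $e^\Theta$ on one side, are Iwao's~\cite{Iwao}.
Proposition~\ref{prop:key} is a version of the classical formula for a tau function in Miwa variables, which is usually derived by bosonization and Wick's theorem; see \cite[\S 2.3]{KMMMZ} and \cite[\S 1.4]{Alexandrov}.
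Exterior powers of a polynomial ring, and of its quotient by a monic polynomial, are the basis of the approach to Schubert calculus of Gatto~\cite{Gatto} and Laksov-Thorup~\cite{LT}.
Our contribution is to apply this point of view to the linear form $\bra{0}e^{H}$.
As Proposition~\ref{prop:key} is an identity between linear forms, it can be evaluated on the infinite sum $e^{\ell\Theta}\ket{-n}$, and no error term arises.

\subsection{Organization of the paper}

Section~\ref{sec:fermions} fixes the notation and proves Proposition~\ref{prop:key}.
In Section~\ref{sec:G} we deduce \eqref{eq:main}, including the convergence of its right hand side.
Section~\ref{sec:app}, which is not needed for the main theorem, recovers the Jacobi-Trudi type identity as a consequence.

\section{Free fermions}\label{sec:fermions}

\subsection{Preliminaries}\label{sec:prelim}

We use the wedge model (see \cite[Lectures 4--5]{KRR}) with the conventions of \cite{Iwao}.
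The \textit{Fock space} $\mathcal{F}$ is the $\QQ$-vector space with basis
\[
v_{i_1}\wedge v_{i_2}\wedge\cdots\qquad
(i_1>i_2>\cdots,\quad i_j=c-j\ \mbox{ for large } j).
\]
The integer $c$ is the \textit{charge} of the basis vector, and $\sum_j(i_j+j-c)\geq 0$ is its \textit{energy}.
We write $\ket{c}=v_{c-1}\wedge v_{c-2}\wedge\cdots$, and $\bra{c}$ for the linear form that extracts the coefficient of $\ket{c}$.
The \textit{fermion} $\psi_m$ is left exterior multiplication by $v_m$.
The $\psi_m$ anticommute and raise the charge by one, and
\begin{equation}\label{eq:vac}
\ket{-\ell}=\psi_{-\ell-1}\psi_{-\ell-2}\cdots\psi_{-n}\ket{-n}\quad(\ell\leq n),
\qquad
\bra{0}\psi_m=0\quad(m\geq 0).
\end{equation}

For $k\neq 0$, the operator $a_k$ replaces one factor $v_i$ of a basis vector by $v_{i-k}$ and sums over all choices of the factor.
Only finitely many terms are nonzero.
(In the usual notation, $a_k=\sum_m\psi_m\psi^\ast_{m+k}$.)
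By the Leibniz rule,
\begin{equation}\label{eq:comm}
[a_k,\psi_m]=\psi_{m-k}.
\end{equation}
The operator $a_k$ preserves the charge and lowers the energy by $k$, so $a_k\ket{c}=0$ and $\bra{c}a_{-k}=0$ for $k>0$.

\subsection{Operators $e^{H}$ and $e^{\Theta}$}\label{sec:operators}

With $p_k(x)=x_1^k+x_2^k+\cdots$, put
\[
H(x)=\sum_{k>0}\frac{p_k(x)}{k}a_k,\qquad
\Theta=\sum_{k>0}\frac{(-1)^{k-1}\beta^k}{k}a_{-k}.
\]
Then $e^{H(x)}\ket{c}=\ket{c}$ and $\bra{c}e^{\Theta}=\bra{c}$.

Fix $n\geq 1$, and let $H_n$ be $H(x)$ at $x_{n+1}=x_{n+2}=\dots=0$.
Operators, vectors and linear forms are regarded as formal power series in $\beta,x_1,\dots,x_n$, so all exponentials below are well defined.
For a Laurent polynomial $f=\sum_m c_mt^m$, set
\[
\psi[f]=\sum_m c_m\psi_{m-n},
\]
and extend this coefficientwise to power series in $\beta,x_1,\dots,x_n$.
Let
\[
A=\QQ[\beta,x_1,\dots,x_n],\qquad P=(t-x_1)\cdots(t-x_n)\in A[t].
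\]

\begin{lemma}\label{lemma:two}
For $f\in A[t]$, we have
\[
e^{\Theta}\psi[f]=\psi[(1+\beta t)f]\,e^{\Theta},\qquad
\bra{0}e^{H_n}\psi[Pf]=0.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:comm}, $[a_k,\psi[f]]=\psi[t^{-k}f]$.
So the commutator with $\Theta$ multiplies $f$ by $\log(1+\beta t)$, and the commutator with $H_n$ multiplies it by $-\sum_i\log(1-x_i/t)$.
Exponentiating gives the first equation, and also
\begin{equation}\label{eq:eH}
e^{H_n}\psi[f]=\psi\bigl[f\textstyle\prod_{i}(1-x_i/t)^{-1}\bigr]\,e^{H_n}.
\end{equation}
Hence $\bra{0}e^{H_n}\psi[Pf]=\bra{0}\psi[t^nf]\,e^{H_n}$, which is zero by \eqref{eq:vac}.
\end{proof}

\subsection{The boson-fermion correspondence in $n$ variables}\label{sec:key}

\begin{prop}\label{prop:key}
For $f_1,\dots,f_n\in A[t]$, we have
\[
\bra{0}e^{H_n}\psi[f_1]\cdots\psi[f_n]
=\frac{\det\left(f_j(x_i)\right)_{1\leq i,j\leq n}}{\Delta}\,\bra{-n}.
\]
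\end{prop}
\begin{proof}
For any $r$, the product $\bra{0}e^{H_n}\psi[f_1]\cdots\psi[f_r]$ is $A$-multilinear and alternating in $f_1,\dots,f_r$.
By Lemma~\ref{lemma:two}, it vanishes if $P$ divides $f_1$, and hence if $P$ divides any $f_j$.
It is therefore an alternating $r$-linear map on $A[t]/(P)$, which is a free $A$-module with basis $t^{n-1},\dots,t,1$.

Take $r=n$, and write $f_j\equiv\sum_{k=1}^n C_{kj}t^{n-k}\pmod P$.
The product equals $\det C\cdot\bra{w}$, where
\[
\bra{w}=\bra{0}e^{H_n}\psi_{-1}\psi_{-2}\cdots\psi_{-n}.
\]
Substituting $t=x_i$ in the congruence gives $\det(f_j(x_i))=\Delta\cdot\det C$.
It remains to show that $\bra{w}=\bra{-n}$.

For $r=n+1$ the alternating map is zero, so $\bra{w}\psi_m=0$ for all $m\geq -n$.
Thus $\bra{w}$ kills each basis vector $v_{i_1}\wedge v_{i_2}\wedge\cdots=\psi_{i_1}(v_{i_2}\wedge\cdots)$ with $i_1\geq -n$.
It also kills those whose charge is not $-n$.
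The only basis vector left is $\ket{-n}$, on which $\bra{w}$ takes the value $\bra{0}e^{H_n}\ket{0}=1$.
\end{proof}

\section{Stable Grothendieck polynomial $G_\lambda(x)$}\label{sec:G}

\subsection{The completed ring $\widehat{\Lambda}$}\label{sec:completion}

Let $\Lambda$ be the ring of symmetric functions over $\CC(\beta)$.
As in \cite[\S 3.2]{Iwao}, $\widehat{\Lambda}$ is the inverse limit of the rings $\CC(\beta)[x_1,\dots,x_n]^{S_n}$ under the maps that set the last variable to zero.
A series of elements of $\Lambda$ converges in $\widehat{\Lambda}$ when, for each large $n$, only finitely many of its terms have a nonzero restriction to $n$ variables.
By definition, $G_\lambda(x)$ is the element of $\widehat{\Lambda}$ that restricts to \eqref{eq:ratio} for all $n\geq\ell$.

Since $H(x)$ lowers the energy, $\bra{0}e^{H(x)}$ sends each vector of $\mathcal{F}$ to a polynomial in the $p_k(x)$.
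Expanding the right hand side of \eqref{eq:main} in powers of $\beta$ therefore gives a series $\sum_{d\geq 0}\beta^dF_d(x)$, where each $F_d(x)$ is a symmetric function with rational coefficients.

\subsection{Free-fermionic expression of $G_\lambda(x)$}\label{sec:proof}

\begin{thm}[{Iwao \cite[Theorem 3.6]{Iwao}}]\label{thm:main}
For every partition $\lambda$ of length $\ell$, the series
\[
\bra{0}e^{H(x)}
\psi_{\lambda_1-1}e^{\Theta}\psi_{\lambda_2-2}e^{\Theta}\cdots\psi_{\lambda_\ell-\ell}e^{\Theta}\ket{-\ell}
\]
converges in $\widehat{\Lambda}$, and its sum is $G_\lambda(x)$.
\end{thm}
\begin{proof}
Fix $n\geq\max(\ell,1)$.
Expand $\ket{-\ell}$ by \eqref{eq:vac}, and move every $e^\Theta$ to the right by Lemma~\ref{lemma:two}.
The $j$-th fermion is $\psi_{\lambda_j-j}=\psi[t^{\lambda_j+n-j}]$, and it is passed by $\min(j-1,\ell)$ copies of $e^\Theta$.
So the restriction of the series to $n$ variables is
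\[
\bra{0}e^{H_n}\psi[f_1]\cdots\psi[f_n]\,e^{\ell\Theta}\ket{-n},
\qquad
f_j=t^{\lambda_j+n-j}(1+\beta t)^{\min(j-1,\ell)}.
\]
By Proposition~\ref{prop:key} and $\bra{-n}e^{\ell\Theta}\ket{-n}=1$, this equals $\det(f_j(x_i))/\Delta$.

The columns of \eqref{eq:ratio} are the values of $g_j=t^{\lambda_j+n-j}(1+\beta t)^{j-1}$.
For $j\leq\ell$ we have $g_j=f_j$, and for $j>\ell$ we have
\[
g_j=(1+\beta t)^{j-1-\ell}f_j
=f_j+\sum_{k=1}^{j-1-\ell}\binom{j-1-\ell}{k}\beta^kf_{j-k}.
\]
These are unitriangular column operations, so $\det(f_j(x_i))/\Delta=G_\lambda(x_1,\dots,x_n)$.
This is a polynomial in $\beta$, so only finitely many $F_d$ have a nonzero restriction to $n$ variables.
As $n$ was arbitrary, both assertions follow.
\end{proof}

\begin{example}
For $\lambda=(1)$ and $n=3$, we have $(f_1,f_2,f_3)=(t^3,\,t+\beta t^2,\,1+\beta t)$ and $g_3=f_3+\beta f_2$.
The ratio $\det(f_j(x_i))/\Delta$ is
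\[
x_1+x_2+x_3+\beta(x_1x_2+x_1x_3+x_2x_3)+\beta^2x_1x_2x_3.
\]
\end{example}

\begin{rem}
The proof does not assume that the polynomials \eqref{eq:ratio} are compatible for different $n$.
It shows this, and with it the existence of $G_\lambda(x)$.
It also never uses $\lambda_\ell>0$, so $\lambda$ may be padded with zeros in \eqref{eq:main}.
\end{rem}

\section{Application: the Jacobi-Trudi type identity}\label{sec:app}

The identity on which the proof in \cite{Iwao} relies also follows from Proposition~\ref{prop:key}.
Write $h_r$ for the complete symmetric polynomial of degree $r$ in $x_1,\dots,x_n$, with $h_r=0$ for $r<0$.

\begin{cor}[\cite{Kirillov,Lenart}]
For $n\geq\ell$, we have
\[
G_\lambda(x_1,\dots,x_n)=
\det\left(\sum_{m=0}^{i-1}\binom{i-1}{m}\beta^mh_{\lambda_i-i+j+m}\right)_{1\leq i,j\leq n}.
\]
\end{cor}
\begin{proof}
Let $g_i$ be as above, and put $\tilde g_i=g_i\sum_{r\geq 0}h_rt^{-r}$.
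By Proposition~\ref{prop:key} and \eqref{eq:eH},
\[
G_\lambda(x_1,\dots,x_n)
=\bra{0}e^{H_n}\psi[g_1]\cdots\psi[g_n]\ket{-n}
=\bra{0}\psi[\tilde g_1]\cdots\psi[\tilde g_n]\ket{-n}.
\]
The fermions anticommute, and $\psi[t^m]$ kills $\bra{0}$ if $m\geq n$ and kills $\ket{-n}$ if $m<0$.
So only the terms $t^{n-1},\dots,t,1$ of each $\tilde g_i$ contribute.
Since $\bra{0}\psi_{-1}\cdots\psi_{-n}\ket{-n}=1$, the result is the determinant whose $(i,j)$ entry is the coefficient of $t^{n-j}$ in $\tilde g_i$.
This coefficient is the sum in the statement.
\end{proof}

\end{document}
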